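# Simple modules and blocks of the centralizer algebras of symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_{l,n}$ be the centralizer of $S_l$ in the group algebra of $S_n$ in characteristic $p$. We classify the simple modules and the blocks of $C_{l,n}$ for all $l$, $n$ and $p$. The simple modules come from a new branching rule: the projective module $P^\sigma$ is a summand of the restriction of the simple module $D^\tau$ if and only if $(\sigma,\tau)$ is a Kleshchev bipartition. The blocks are given by a recursion on skew Young diagrams. The block classification conjectured by Ellers and Murray is true for $p=2$ and false for every $p\ge5$.

## 1. Introduction

Let $\mathbb F$ be an algebraically closed field of characteristic $p>0$, and let $0\le l\le n$. The centralizer algebra
$$C_{l,n}=\{a\in\mathbb FS_n : ah=ha\text{ for all }h\in S_l\}$$
is the algebra of natural endomorphisms of restriction from $S_n$ to $S_l$. Ellers and Murray proved their branching rule for Specht modules [EM2] by studying the action of an element of $C_{n-1,n}$. Their wider programme, motivated by Alperin's weight conjecture [EM1], asks for the simple modules and the blocks of every $C_{l,n}$ [EM3].

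For blocks $b$ of $S_l$ and $B$ of $S_n$, with idempotents $1_b$ and $1_B$, put $C(b,B)=1_b1_BC_{l,n}$.

**Conjecture (Ellers–Murray; see [EM3], [FP]).** *Every nonzero $C(b,B)$ is a block of $C_{l,n}$.*

**Previous results.** The case $n-l=1$ is treated in [EM1]. For $n-l\le3$, Ellers and Murray proved the conjecture and found the possible decomposition matrices [EM3]. Fayers and Putignano [FP] proved the conjecture when the relevant skew diagrams have no repeated residue. They describe a full description of the simple modules as "far out of reach".

### The branching rule

For a $p$-regular partition $\sigma$, let $D^\sigma$ be the corresponding simple module and $P^\sigma$ its projective cover. For $i\in\mathbb Z/p$, let $\tilde e_i,\tilde f_i$ be Kleshchev's crystal operators on $p$-regular partitions. Let $\varepsilon_i,\varphi_i$ count how many times they can be applied. Extend them to pairs by the tensor product rule:
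$$
\tilde e_i(\sigma,\tau)=\begin{cases}(\sigma,\tilde e_i\tau)&\varphi_i(\tau)\ge\varepsilon_i(\sigma),\\(\tilde e_i\sigma,\tau)&\text{otherwise,}\end{cases}\qquad
\tilde f_i(\sigma,\tau)=\begin{cases}(\sigma,\tilde f_i\tau)&\varphi_i(\tau)>\varepsilon_i(\sigma),\\(\tilde f_i\sigma,\tau)&\text{otherwise.}\end{cases}\tag{1}
$$
Let $\mathcal K$ be the connected component of $(\varnothing,\varnothing)$. Its elements are the *Kleshchev bipartitions* of charge $(0,0)$, and they form the crystal $B(2\Lambda_0)$ of $\widehat{\mathfrak{sl}}_p$.

Ariki, Kreiman and Tsuchioka [AKT] give a non-recursive abacus test for membership in $\mathcal K$. For $p=2$ it says that $\sigma_1$ is at most the number of parts of $\tau$.

Write $M\mid N$ if $M$ is isomorphic to a direct summand of $N$.

**Theorem A.** *Let $\sigma\vdash l$ and $\tau\vdash n$ be $p$-regular, with $l\le n$. The following are equivalent.*

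1. *$P^\sigma\mid D^\tau{\downarrow}_{S_l}$.*
2. *$(\sigma,\tau)\in\mathcal K$.*
3. *There is a $p$-core $\nu$ with $l\le|\nu|\le n$ such that $P^\sigma\mid D^\nu{\downarrow}_{S_l}$ and $D^\nu\mid D^\tau{\downarrow}_{S_{|\nu|}}$.*

### The simple modules

Let $L(\sigma,\tau)\subseteq\operatorname{Hom}_{S_l}(D^\sigma,D^\tau)$ be the space of maps that factor through a projective $\mathbb FS_l$-module. It is a $C_{l,n}$-module by postcomposition.

For $l\ge p$, the Brauer homomorphism at a $p$-cycle gives a surjection $\mathrm{br}:C_{l,n}\to C_{l-p,n-p}$ (see §2.4). Let $L_k(\sigma,\tau)$ be the inflation of $L(\sigma,\tau)$ along $\mathrm{br}^k$.

**Theorem B.** *The modules*
$$L_k(\sigma,\tau),\qquad k\ge0,\quad(\sigma,\tau)\in\mathcal K,\quad|\sigma|=l-kp,\quad|\tau|=n-kp,$$
*form a complete list of pairwise non-isomorphic simple $C_{l,n}$-modules. The module $L_k(\sigma,\tau)$ belongs to $C(b,B)$, where $b$ and $B$ have the $p$-cores of $\sigma$ and $\tau$ respectively.*

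Corollary 4.5 characterizes the same modules by their formal characters.

### The blocks

A *skew pair* is a pair of partitions $\theta=(\mu,\lambda)$ with $\mu\subseteq\lambda$. Its *size* is $|\lambda|-|\mu|$. It labels a skew Specht module $S(\theta)$ for $C_{|\mu|,|\lambda|}$. Let $\mathcal S(b,B)$ be the set of skew pairs with $\mu\in b$ and $\lambda\in B$.

Write $\theta\sim\eta$, and call the pairs *linked*, if $S(\theta)$ and $S(\eta)$ lie in the same block of the same algebra. The blocks of $C(b,B)$ correspond to the linkage classes in $\mathcal S(b,B)$.

Let $d_i(\lambda)$ be the number of addable $i$-nodes of $\lambda$ minus the number of removable ones. It depends only on the block of $\lambda$. Put $d_i(\mu,\lambda)=(d_i(\mu),d_i(\lambda))$.

Two partitions are *$i$-equivalent* if they differ only in nodes of residue $i$. Two skew pairs are $i$-equivalent if both their components are.

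**Theorem C.**

1. *If $b$ and $B$ have the same $p$-core, then all pairs in $\mathcal S(b,B)$ are linked.*
2. *Otherwise there is an $i$ with $c=d_i(b)>c'=d_i(B)$. Fix any such $i$. Join $\theta,\eta\in\mathcal S(b,B)$ by an edge if they are $i$-equivalent, respectively, to pairs $\theta'\sim\eta'$ whose common value $d_i(\theta')=d_i(\eta')=(a,a')$ satisfies*
$$|a|\ge|c|,\qquad|a'|\ge|c'|,\qquad a\le a'.$$
*Then the linkage classes in $\mathcal S(b,B)$ are the connected components of this graph.*

In (2), the size of $\theta'$ is smaller than that of $\theta$ by $\frac12\big((c-c')-(a-a')\big)>0$. Also, $i$-equivalence classes are finite. So Theorem C determines all blocks by a finite recursion on Young diagrams.

**Theorem D.** *The Ellers–Murray conjecture is true for $p=2$. For every $p\ge5$ and every $w\ge0$, some $C(b,B)$ has exactly $w+1$ blocks.*

In particular, for $p\ge5$ the centre of $C_{l,n}$ need not be generated by $Z(\mathbb FS_l)$ and $Z(\mathbb FS_n)$. For $p=3$ the blocks are given by Theorem C, but we do not decide whether its recursion always produces a single class.

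**Example.** Let $p=5$, $l=9$ and $n=16$. Let $B$ be the defect zero block of the $5$-core $\kappa=(7,3,2,1^4)$. Let $b$ be the block of $S_9$ with core $(2,2)$, whose Brauer tree is the line
$$(7,2)\;-\;(6,3)\;-\;(3^3)\;-\;(2^3,1^3)\;-\;(2^2,1^5).$$
The diagram of $\kappa$ contains all these partitions except the middle one. So the projective module $1_bD^\kappa{\downarrow}_{S_9}$ is a sum of copies of the projectives attached to the two end edges, and both occur. These two projectives have no common composition factor. Hence $C(b,B)=\operatorname{End}_{S_9}(1_bD^\kappa)$ has two blocks.

## 2. Preliminaries

### 2.1. Partitions

See [JK] for this material. The node $(r,s)$ lies on *diagonal* $s-r$, and its residue is $s-r \bmod p$. The *content* $\operatorname{cont}(\lambda)$ is the sum, over the nodes, of the simple roots $\alpha_i$ indexed by their residues. Put $\delta=\sum_i\alpha_i$.

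A block of a symmetric group is determined by its content, or equivalently by its core and weight. We have $d_i(\lambda)=\langle h_i,\Lambda_0-\operatorname{cont}(\lambda)\rangle$. The numbers $d_i(\lambda)$ sum to $1$, and they determine and are determined by the core. This gives the existence of $i$ in Theorem C(2).

Let $s_i$ add all addable $i$-nodes and simultaneously remove all removable $i$-nodes. It sends blocks to blocks, preserves weight and negates $d_i$. The $s_i$ generate a group acting transitively on cores.

The *beads* of $\lambda$ are the integers $\lambda_j-j$, and the *runners* are the residue classes mod $p$. Moving a bead from $x$ to an empty position $y>x$ adds a ribbon with one node on each diagonal in $(x,y]$.

### 2.2. Induction and restriction

Let $x_j=\sum_{a<j}(a,j)$ be the Jucys–Murphy elements. The centre $Z(\mathbb FS_n)$ consists of the symmetric polynomials in $x_1,\dots,x_n$ [M].

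For an $\mathbb FS_n$-module $M$, let $E_iM$ be the generalized $i$-eigenspace of $x_n$ on $M{\downarrow}_{S_{n-1}}$. Let $F_iM$ be the generalized $i$-eigenspace of $a\otimes v\mapsto ax_{n+1}\otimes v$ on $M{\uparrow}^{S_{n+1}}$. We use two known results.

**(K1)** ([K, §11.2], [CR, Proposition 5.20].) The module $E_iD^\tau$ is zero if $\varepsilon_i(\tau)=0$. Otherwise its head and socle are both isomorphic to $D^{\tilde e_i\tau}$, which has composition multiplicity $\varepsilon_i(\tau)$, and every endomorphism is a polynomial in $x_n$. The same holds for $F_iD^\tau$, with $\tilde f_i,\varphi_i,x_{n+1}$ in place of $\tilde e_i,\varepsilon_i,x_n$.

**(K2)** ([CR, Theorem 5.27].) On a block with $d_i=d$, there is an isomorphism of functors $E_iF_i\cong F_iE_i\oplus\mathrm{Id}^{\oplus d}$ if $d\ge0$, and $F_iE_i\cong E_iF_i\oplus\mathrm{Id}^{\oplus(-d)}$ if $d\le0$.

By (K2) and Krull–Schmidt cancellation,
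$$E_iF_i^m\cong F_i^mE_i\oplus(F_i^{m-1})^{\oplus m(d-m+1)}\qquad(1\le m\le d).$$
Iterating, and arguing symmetrically for $d\le0$, we get
$$\mathrm{Id}\mid E_i^mF_i^m\quad(0\le m\le d),\qquad\mathrm{Id}\mid F_i^mE_i^m\quad(0\le m\le-d).\tag{2}$$

### 2.3. Hecke algebras and skew Specht modules

Put $r=n-l$. The elements $x_{l+1},\dots,x_n$ and the permutations of $\{l+1,\dots,n\}$ generate a quotient $H_{l,n}$ of the degenerate affine Hecke algebra $H_r$. Olshanski's theorem (see [K, §2.1]) states that
$$C_{l,n}=H_{l,n}\,Z(\mathbb FS_l).\tag{3}$$

We recall why it holds in every characteristic. An $S_l$-conjugacy orbit in $S_n$ is determined by three data:

- the type $\gamma$ of its nontrivial cycles contained in $\{1,\dots,l\}$;
- the permutation $w$ left after deleting $1,\dots,l$ from all cycles;
- for each $j>l$, the number $m_j$ of deleted points directly following $j$.

If $K_\gamma$ is the class sum in $S_l$, the orbit sum equals $K_\gamma w\prod_jx_j^{m_j}$ modulo permutations moving fewer of $1,\dots,l$. Induction gives (3).

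Thus a simple $C_{l,n}$-module is determined by a block of $S_l$ and a simple $H_r$-module.

All our $H_r$-modules are finite-dimensional, and the polynomial generators have eigenvalues in $\mathbb Z/p$. The *formal character* of such a module records its simultaneous generalized eigenvalues, which are words of length $r$. For a simple module $L$, let $\varepsilon_i(L)$ be the largest number of consecutive $i$'s at the end of one of its words. Define $\varepsilon_i^*(L)$ likewise using the beginning. The functor $E_i$ is defined using the last polynomial generator. We need the following facts.

**(H1)** ([K, §§5.1, 5.3].) The formal characters of the simple modules are linearly independent. If $N$ is simple with $\varepsilon_i(N)=0$, there is a unique simple $L$ with $\varepsilon_i(L)=m$ such that $N$ is a composition factor of $E_i^mL$. The mirror statement holds at the beginning of words.

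**(H2)** If $L$ is simple and its words have content $\beta$, then $\varepsilon_i(L)+\varepsilon_i^*(L)\ge\langle h_i,\beta\rangle$.

Indeed, $L$ factors through the cyclotomic quotient of highest weight $\Lambda=\sum_j\varepsilon_j^*(L)\Lambda_j$, and the difference of the two sides is $\varphi_i^\Lambda(L)\ge0$ [K, Chapters 7–8].

Fix a $p$-modular system with residue field $\mathbb F$. In characteristic zero the centralizer algebra is split semisimple, with simple modules $\operatorname{Hom}_{S_l}(S^\mu,S^\lambda)$ for $\mu\subseteq\lambda$. We write $S(\mu,\lambda)$ for a reduction mod $p$; only its composition factors matter. Its formal character is the sum of the residue words of the standard tableaux of shape $\lambda/\mu$. By Brauer reciprocity, linkage is generated by the relation of having a common composition factor.

The endomorphisms of the $(S_n,S_l)$-bimodule $\mathbb FS_n$ are the right multiplications by elements of $C_{l,n}$. Hence simple $C_{l,n}$-modules $L$ correspond bijectively to the isomorphism classes of indecomposable summands
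$$X_L=\mathbb FS_ne,$$
where $e\in C_{l,n}$ is a primitive idempotent with $eL\ne0$. As a summand of a permutation module, $X_L$ has a unique lift to a summand of a permutation lattice. Lifting $e$ shows that
$$[S(\mu,\lambda):L]=\text{the multiplicity of }S^\lambda\otimes(S^\mu)^*\text{ in the lift of }X_L.\tag{4}$$

### 2.4. The Brauer map

See [T] for Brauer homomorphisms $\mathrm{Br}_Q$, relative traces and defect groups.

Suppose $l\ge p$ and let $Q=\langle(1,\dots,p)\rangle$, so that $C_{S_n}(Q)\cong Q\times S_{n-p}$. Composing $\mathrm{Br}_Q$ with the map induced by $Q\to1$ defines
$$\mathrm{br}:C_{l,n}\to C_{l-p,n-p}.$$
For $l<p$ put $\mathrm{br}=0$.

The map $\mathrm{br}$ is compatible with the maps from $H_r$. It also maps $Z(\mathbb FS_l)$ onto $Z(\mathbb FS_{l-p})$: the $S_l$-class sum of an element of $S_{l-p}$ goes to its $S_{l-p}$-class sum, plus terms moving fewer points. So $\mathrm{br}$ is surjective by (3).

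By the block theory of symmetric groups [JK, Chapter 6], $\mathrm{br}$ sends a block idempotent to the one with the same core and weight one less, or to zero if the weight is zero. Moreover, the defect groups of a block of weight $w$ are conjugate to the Sylow $p$-subgroups of $S_{pw}$.

## 3. Reduction to projective summands

Write $\sigma\preceq\tau$ if $|\sigma|\le|\tau|$ and $P^\sigma\mid D^\tau{\downarrow}_{S_{|\sigma|}}$.

A nonzero map $D^\sigma\to D^\tau$ factors through a projective exactly when it extends to the injective hull $P^\sigma$. Such an extension is injective and therefore splits. Hence
$$\sigma\preceq\tau\iff L(\sigma,\tau)\ne0.\tag{5}$$

Let $V=\operatorname{Hom}_{\mathbb F}(D^\sigma,D^\tau)$, a simple $(S_n,S_l)$-bimodule. The bimodule $\mathbb FS_n$ is induced from the trivial module of the diagonal copy of $S_l$. By Frobenius reciprocity, the bimodule maps $\mathbb FS_n\to V$ are the maps
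$$\pi_f:a\mapsto af,\qquad f\in\operatorname{Hom}_{S_l}(D^\sigma,D^\tau).$$
Moreover, $\pi_f$ factors through a projective bimodule if and only if $f\in L(\sigma,\tau)$.

The next proposition is a form of Robinson's reciprocity for projective summands [R].

**Proposition 3.1.** *The nonzero modules $L(\sigma,\tau)$, for $\sigma\vdash l$ and $\tau\vdash n$, are simple and pairwise non-isomorphic. They are exactly the simple modules $L$ for which $X_L$ is a projective bimodule.*

*Proof.* Let $e\in C_{l,n}$ be a primitive idempotent. Then $eL(\sigma,\tau)$ is the space of maps $\mathbb FS_ne\to V$ that factor through a projective.

A nonzero such map lifts to the projective cover $P(V)$, and the lift is surjective. Since $\mathbb FS_ne$ is indecomposable, the lift is an isomorphism. So $\dim eL(\sigma,\tau)$ is $1$ if $\mathbb FS_ne\cong P(V)$, and $0$ otherwise. All the assertions follow. ∎

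**Proposition 3.2.** *A simple module $L$ factors through $\mathrm{br}$ if and only if $X_L$ is not projective.*

*Proof.* Write $X_L=\mathbb FS_ne$. Then $L$ factors through $\mathrm{br}$ if and only if $\mathrm{br}(e)\ne0$. This is equivalent to $\mathrm{Br}_Q(e)\ne0$, because $\mathbb F[Q\times S_{n-p}]\to\mathbb FS_{n-p}$ has nilpotent kernel.

If $\mathrm{Br}_Q(e)\ne0$, then $e\in X_L$ is fixed under conjugation by $Q$ but is not a trace from the trivial subgroup. So $X_L$ is not projective.

Conversely, suppose $X_L$ is not projective. Let $D\le S_l$ be a defect group of $e$ in the $S_l$-algebra $\mathbb FS_n$. Thus $e\in\mathrm{Tr}_D^{S_l}((\mathbb FS_n)^D)$ and $\mathrm{Br}_D(e)\ne0$. Since $X_L$ is projective as a left module, Higman's criterion gives $D\ne1$.

We may assume that $D$ moves exactly the points $1,\dots,m$. Then
$$N_{S_l}(D)=N_{S_m}(D)\times S_{l-m},\qquad C_{S_n}(D)=C_{S_m}(D)\times S_{n-m}.$$
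The formula $\mathrm{Br}_D\mathrm{Tr}_D^G=\mathrm{Tr}_1^{N_G(D)/D}\mathrm{Br}_D$ now gives
$$\mathrm{Br}_D(e)\in\mathrm{Br}_D(I)\otimes\mathbb FS_{n-m},\qquad I=\mathrm{Tr}_D^{S_m}((\mathbb FS_m)^D).$$
So $\mathrm{Br}_D(I)$ is not nilpotent. The ideal $I$ of $Z(\mathbb FS_m)$ therefore contains a block idempotent not killed by $\mathrm{Br}_D$. That block has defect group $D$, so $D$ contains a $p$-cycle. Hence $\mathrm{Br}_Q(e)\ne0$. ∎

By induction on $l$, these two propositions and §2.4 prove Theorem B with the condition $\sigma\preceq\tau$ in place of $(\sigma,\tau)\in\mathcal K$. The next section shows that the two conditions agree.

## 4. Proof of Theorems A and B

First, whenever the partitions are defined,
$$\sigma\preceq\tau\implies\tilde e_i\sigma\preceq\tau\ \text{ and }\ \sigma\preceq\tilde f_i\tau.\tag{6}$$
Indeed, the restriction of $P^\sigma$ is injective and contains $D^{\tilde e_i\sigma}$, while the restriction of $D^{\tilde f_i\tau}$ contains $D^\tau$. The difficulty is to move in the opposite directions.

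Fix $\sigma\preceq\tau$, of sizes $l$ and $n$. Put $C=C_{l,n}$ and $L=L(\sigma,\tau)$. For $a,a'\in C$, write $a\equiv a'$ if they act identically on $L$. Let
$$\mathrm{Tr}=\mathrm{Tr}_{S_{l-1}}^{S_l}:C_{l-1,n}\to C.$$
This is a map of $C$-bimodules. When $l=0$, all terms and steps involving $\mathrm{Tr}$ are omitted.

**Lemma 4.1.** *As a right $C$-module, $C_{l-1,n}$ is generated by the elements $x_l^m$ and $(l,j)x_l^m$, for $m\ge0$ and $l<j\le n$.*

*Proof.* The description of the centres by symmetric polynomials gives $Z(\mathbb FS_{l-1})\subseteq Z(\mathbb FS_l)[x_l]$. So $C_{l-1,n}=H_{l-1,n}Z(\mathbb FS_l)$ by (3). By the PBW theorem for $H_{r+1}$, the stated elements generate $H_{l-1,n}$ as a right $H_{l,n}$-module. ∎

**Lemma 4.2.** *Let $\phi:N\to\mathbb FS_n$ be a map of $(S_n,S_l)$-bimodules with $\phi(N)f\ne0$ for some $f\in L$. Then there is $u\in N$ commuting with $S_l$ such that $\phi(u)\not\equiv0$.*

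*Proof.* The map $\pi_f\phi$ is onto the simple bimodule $V$. Since $\pi_f$ factors through a projective, $\pi_f=\pi_f\phi\psi$ for some $\psi:\mathbb FS_n\to N$. Take $u=\psi(1)$. Then $\phi(u)f=f$. ∎

**Lemma 4.3.** *Suppose $\varepsilon_i(\tau)>0$, and either $\varphi_i(\tau)>0$ or $\varepsilon_i(\sigma)=0$. Then $\sigma\preceq\tilde e_i\tau$.*

*Proof.* By (K1), there is a polynomial $g$ such that $g(x_n)$ maps $E_iD^\tau$ onto its socle and kills $E_jD^\tau$ for $j\ne i$. Then
$$g(x_n)D^\tau\cong D^{\tilde e_i\tau},\qquad g(x_n)(x_n-i)D^\tau=0.$$
For $1\le j\le n$, put $y_j=\sum_{a\ne j}(a,j)$ and $g_j=g(y_j)$. The $y_j$ are the conjugates of $y_n=x_n$.

It suffices to show that $g_j\not\equiv0$ for some $j>l$. For then $l<n$ and, by conjugating in $C$, we get $g_nf\ne0$ for some $f\in L$. This gives a nonzero element of $L(\sigma,\tilde e_i\tau)$.

So suppose that $g_j\equiv0$ for all $j>l$. Let $z$ be the scalar by which the central element $\sum_jg_j$ acts on $D^\tau$. Then $\mathrm{Tr}(g_l)=\sum_{j\le l}g_j\equiv z$.

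For $j>l$ we have $g_l(l,j)=(l,j)g_j$, and $g_j$ commutes with $S_l$. Hence
$$\mathrm{Tr}\big(g_l(l,j)x_l^m\big)=\mathrm{Tr}\big((l,j)x_l^m\big)g_j\equiv0.\tag{7}$$
Next, $g_l(y_l-i)$ kills $D^\tau$, and $y_l=x_l+\sum_{j>l}(l,j)$. So (7) gives $\mathrm{Tr}(g_lx_l^{m+1})\equiv i\,\mathrm{Tr}(g_lx_l^m)$. Therefore, for every polynomial $h$,
$$\mathrm{Tr}\big(g_lh(x_l)\big)\equiv h(i)z.\tag{8}$$

We claim that $z=0$.

- Suppose $\varepsilon_i(\sigma)=0$. Take $h$ to be the minimal polynomial of $x_l$ on $D^\sigma$. Then $h(i)\ne0$, and the left side of (8) kills every $S_l$-map from $D^\sigma$. So $z=0$.
- Suppose $\varphi_i(\tau)>0$. The scalar $z$ is the composite
$$D^\tau\to D^\tau{\downarrow}{\uparrow}\to D^\tau{\downarrow}{\uparrow}\to D^\tau$$
of the unit, the map induced by $g(x_n)$, and the counit. It factors through $D^{\tilde e_i\tau}{\uparrow}$. If $z\ne0$, then $D^\tau\mid F_iD^{\tilde e_i\tau}$. But by (K1) this module is indecomposable and contains $D^\tau$ with multiplicity $\varphi_i(\tau)+1\ge2$. So $z=0$.

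By (7), (8) and Lemma 4.1, $\mathrm{Tr}(g_lc)\equiv0$ for all $c\in C_{l-1,n}$.

Now define
$$N=\mathbb FS_n\otimes_{\mathbb FS_{n-1}}\mathbb FS_n,\qquad\phi(a\otimes a')=ag_na'.$$
The ideal $\phi(N)$ maps onto $\operatorname{End}_{\mathbb F}(D^\tau)$, so Lemma 4.2 applies.

Each $u\in N$ is uniquely of the form $\sum_j(j,n)\otimes(j,n)u_j$, where $(n,n)=1$. It commutes with $S_l$ exactly when $u_{t(j)}=tu_jt^{-1}$ for all $t\in S_l$. In that case $u_j\in C$ for $j>l$, $u_l\in C_{l-1,n}$, and
$$\phi(u)=\sum_{j>l}g_ju_j+\mathrm{Tr}(g_lu_l)\equiv0.$$
This contradicts Lemma 4.2. ∎

**Lemma 4.4.** *Suppose $\varphi_i(\sigma)>0$, and either $\varepsilon_i(\sigma)>0$ or $\varphi_i(\tau)=0$. Then $\tilde f_i\sigma\preceq\tau$.*

*Proof.* By (K1), choose a polynomial $g$ such that, with $G=g(x_{l+1})$, the endomorphism
$$\gamma:a\otimes v\mapsto aG\otimes v$$
of $D^\sigma{\uparrow}^{S_{l+1}}$ has image $\operatorname{soc}F_iD^\sigma\cong D^{\tilde f_i\sigma}$. Then
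$$(x_{l+1}-i)G\otimes v=0\qquad(v\in D^\sigma).\tag{9}$$
In this proof put $y_j=\sum_{a\le l}(a,j)$ for $j>l$, so that $y_{l+1}=x_{l+1}$.

It suffices to show that $g(y_j)\not\equiv0$ for some $j$ with $l<j\le n$. For then $l<n$ and $Gf\ne0$ for some $f\in L$. The map $D^\sigma{\uparrow}^{S_{l+1}}\to D^\tau$ adjoint to $f$ factors through a projective and is nonzero on the image of $\gamma$. So $L(\tilde f_i\sigma,\tau)\ne0$.

Suppose instead that $g(y_j)\equiv0$ for $l<j\le n$. Let $\mathbb E:\mathbb FS_{l+1}\to\mathbb FS_l$ delete the permutations outside $S_l$. The component of $a\otimes v$ in $1\otimes D^\sigma$ is $1\otimes\mathbb E(a)v$. Let $z$ be the scalar by which the central element $\mathbb E(G)$ acts on $D^\sigma$.

We claim that $z=0$.

- Suppose $\varepsilon_i(\sigma)>0$. The scalar $z$ is a composite $D^\sigma\to D^{\tilde f_i\sigma}{\downarrow}\to D^\sigma$. It vanishes because $E_iD^{\tilde f_i\sigma}$ is indecomposable and not simple.
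- Suppose $\varphi_i(\tau)=0$. For $f\in L$ and $v\in D^\sigma$, consider $\xi=g(y_{n+1})\otimes f(v)$ in $D^\tau{\uparrow}^{S_{n+1}}$. We have $x_{n+1}=y_{n+1}+\sum_{l<j\le n}(j,n+1)$. Applying (9) with the letter $n+1$ in place of $l+1$ gives
$$g(y_{n+1})x_{n+1}\otimes f(v)=i\xi+\sum_{l<j\le n}(j,n+1)\otimes g(y_j)f(v)=i\xi.$$
So $\xi\in F_iD^\tau=0$. Its component in $1\otimes D^\tau$ is $1\otimes zf(v)$, so $z=0$.

Put $\hat G=\mathbb E((l,l+1)G)\in C_{l-1,l}$. We have $x_l(l,l+1)=(l,l+1)x_{l+1}-1$. Together with (9) and $z=0$, this shows that $x_l\hat G$ acts on $D^\sigma$ as $i\hat G$. Hence
$$\mathrm{Tr}(cx_l^m\hat G)\equiv i^m\,\mathrm{Tr}(c\hat G)\qquad(c\in C_{l-1,n}).$$
By (9) again,
$$\mathrm{Tr}(\hat G)=\mathbb E(x_{l+1}G)\equiv iz=0.$$
Expanding $G$ over the left cosets of $S_l$ gives $G=\mathbb E(G)+\mathrm{Tr}((l,l+1)\hat G)$. Conjugating, we get
$$\mathrm{Tr}\big((l,j)\hat G\big)=g(y_j)-\mathbb E(G)\equiv0\qquad(l<j\le n).$$
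Since $\hat G$ commutes with $C$, Lemma 4.1 now gives $\mathrm{Tr}(c\hat G)\equiv0$ for all $c\in C_{l-1,n}$.

Finally define
$$N=\mathbb FS_n\otimes_{\mathbb FS_l}\mathbb FS_{l+1},\qquad\phi(a\otimes a')=a\,\mathbb E(a'G).$$
Since $\gamma\ne0$, some $\mathbb E(a'G)$ acts nontrivially on $D^\sigma$. Nonzero elements of $L$ are injective maps, so Lemma 4.2 applies.

Write $u\in N$ as $u_0\otimes1+\sum_{j=1}^lu_j\otimes(j,l+1)$. If $u$ commutes with $S_l$, then $u_0\in C$, $u_l\in C_{l-1,n}$, and
$$\phi(u)=u_0\mathbb E(G)+\mathrm{Tr}(u_l\hat G)\equiv0.$$
This contradicts Lemma 4.2. ∎

**Proof of Theorems A and B.** Let $\mathcal R=\{(\sigma,\tau):\sigma\preceq\tau\}$.

The inequality $\varphi_i(\tau)\ge\varepsilon_i(\sigma)$ implies $\varphi_i(\tau)>0$ or $\varepsilon_i(\sigma)=0$. The inequality $\varphi_i(\tau)\le\varepsilon_i(\sigma)$ implies $\varepsilon_i(\sigma)>0$ or $\varphi_i(\tau)=0$. So by (6) and Lemmas 4.3 and 4.4, $\mathcal R$ is closed under the operators (1) whenever they are defined. It contains $(\varnothing,\varnothing)$, so $\mathcal K\subseteq\mathcal R$.

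Conversely, let $(\sigma,\tau)\in\mathcal R$. If $\tau=\varnothing$, then $\sigma=\varnothing$. Otherwise choose $i$ with $\varepsilon_i(\tau)>0$. In both cases of (1), $\tilde e_i(\sigma,\tau)$ is defined, and it lies in $\mathcal R$. By induction on $|\sigma|+|\tau|$, we get $(\sigma,\tau)\in\mathcal K$.

Thus $\mathcal R=\mathcal K$. This proves Theorem B and the equivalence of conditions 1 and 2 in Theorem A.

For a core $\nu$ we have $D^\nu=P^\nu$. So condition 3 says that $\sigma\preceq\nu\preceq\tau$, and it implies condition 1. It holds for $(\varnothing,\varnothing)$, so it remains to show that $\tilde f_i$ preserves it.

If $\tilde f_i$ acts on $\tau$, use (6). If it acts on $\sigma$ and $\varepsilon_i(\sigma)>0$, apply Lemma 4.4 to $\sigma\preceq\nu$.

In the remaining case, $\varepsilon_i(\sigma)=\varphi_i(\tau)=0$. Let $\nu'=\tilde f_i^{\varphi_i(\nu)}\nu$, which is the core $\nu$ or $s_i\nu$. Repeated use of Lemma 4.4 gives $\nu'\preceq\tau$, and (6) gives $\sigma\preceq\nu'$. Since $\varphi_i(\nu')=0$, Lemma 4.4 gives $\tilde f_i\sigma\preceq\nu'$. ∎

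**Corollary 4.5.** *Let $b$ be a block of $S_l$ and $L$ a simple $H_r$-module. Then $L$ comes from a simple $1_bC_{l,l+r}$-module if and only if*
$$\operatorname{cont}(b)+\alpha_{i_1}+\dots+\alpha_{i_s}$$
*is the content of a partition for every word $i_1\dots i_r$ of $L$ and every $s\le r$.*

*Proof.* The condition is necessary because every simple module occurs in a skew Specht module.

Conversely, choose $\mu$ with the same core as $b$ and at least $r$ addable nodes of each residue. To obtain one, slide $r$ beads on each runner of the core to widely separated positions. Add $r$ of these nodes, with the residues of a word of $L$, to get $\lambda$. Then $S(\mu,\lambda)$ has the character of a principal series module having $L$ as a quotient.

By Theorem B, $L\cong L(\sigma,\tau)$ as an $H_r$-module, where $\operatorname{cont}(b)=\operatorname{cont}(\sigma)+k\delta$ for some $k\in\mathbb Z$. Choose a core $\nu$ with $\sigma\preceq\nu\preceq\tau$. The composite $D^\sigma\hookrightarrow P^\sigma\hookrightarrow D^\nu\hookrightarrow D^\tau$ is a nonzero element of $L(\sigma,\tau)$ fixed by the block idempotent of $\nu$. So some word of $L$ has an initial segment of content $\operatorname{cont}(\nu)-\operatorname{cont}(\sigma)$.

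By hypothesis, $\operatorname{cont}(\nu)+k\delta$ is the content of a partition. Hence $k\ge0$, and $L_k(\sigma,\tau)$ is the required module. ∎

## 5. Proof of Theorem C

Fix $i$. Call the addable and removable $i$-nodes of a partition its *slots*. The $i$-equivalence class of $\mu$ is obtained by filling arbitrary subsets of its slots. Let $\mu^-$ and $\mu^+$ be the smallest and largest members of this class.

For a skew pair $(\mu,\lambda)$, let $J$ be the set of slots common to $\mu$ and $\lambda$. A removable node of $\lambda$ lying in $\mu$ is removable from $\mu$. An addable node of $\mu$ lying outside $\lambda$ is addable to $\lambda$. Hence $\mu^+\setminus J\subseteq\lambda^-$. So, for $\mu_1$ and $\lambda_1$ in the classes of $\mu$ and $\lambda$,
$$\mu_1\subseteq\lambda_1\iff\mu_1\cap J\subseteq\lambda_1\cap J.\tag{10}$$
The nodes of $J$ lying in $\lambda/\mu$ are exactly its *isolated* $i$-nodes, meaning those that form a connected component on their own.

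**Lemma 5.1.** *Two $i$-equivalent skew pairs with the same value of $d_i$ are linked.*

*Proof.* Let the pairs be $(\mu,\lambda)$ and $(\mu',\lambda')$.

First suppose $\mu=\mu'$. Put $\zeta=\mu\cup\lambda^-$ and $m=|\lambda/\zeta|=|\lambda'/\zeta|$. Let $N$ be a composition factor of $S(\mu,\zeta)$. No tableau of shape $\zeta/\mu$ ends in an $i$-node, so $\varepsilon_i(N)=0$.

The character of $E_i^mS(\mu,\lambda)$ is $m!$ times that of $S(\mu,\zeta)$, and $E_i^{m+1}S(\mu,\lambda)=0$. So $S(\mu,\lambda)$ contains the simple module attached to $N$ and $m$ by (H1). The same is true of $S(\mu,\lambda')$, so the pairs are linked. The mirror argument applies when $\lambda=\lambda'$.

In general, use these two cases and (10) to make $|\lambda\cap J|$ as large as possible, and then $|\mu\cap J|$ as small as possible. Do the same for the second pair. The resulting numbers depend only on the $i$-equivalence classes and the sizes of the partitions, so they agree for the two pairs.

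Permuting $J$ only moves isolated $i$-nodes of the skew diagram, and so preserves its formal character. We may therefore assume $\mu\cap J=\mu'\cap J$ and $\lambda\cap J=\lambda'\cap J$. Then $(\mu,\lambda)\sim(\mu,\lambda')\sim(\mu',\lambda')$. ∎

For a simple $C(b,B)$-module $L$, put $d_i(L)=(d_i(b),d_i(B))$. Let $\Sigma(L)$ be the set of $i$-equivalence classes of those skew pairs $\theta$ with $[S(\theta):L]\ne0$. Define
$$\Omega(L)=\{d_i(M):M\text{ is a simple module for some }C_{l',n'},\ \Sigma(M)\supseteq\Sigma(L)\}.$$
We call such an $M$ a *witness* for $d_i(M)$. Since $\Sigma(L)$ is nonempty and classes are finite, $\Omega(L)$ is finite. Its elements are congruent to $d_i(L)$ mod $2$ in each coordinate. All pairs of integers in the next proposition are understood to satisfy this congruence.

**Proposition 5.2.** *Let $d_i(L)=(c,c')$. There is a pair $(u,v)$ with $u\ge|c|$ and $v\ge|c'|$ such that $\Omega(L)$ contains every $(a,a')$ with*
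$$|a|\le u,\qquad|a'|\le v,\qquad a-a'\ge-|u-v|.$$

*Proof.* Write $\Omega=\Omega(L)$, and let $M$ be a witness for $(a,a')$. We first prove three facts.

**(i)** *We have $(a,a'+2m)\in\Omega$ for $0\le m\le\varepsilon_i(M)$, and $(a-2m,a')\in\Omega$ for $0\le m\le\varepsilon_i^*(M)$.*

Let $M'$ be a composition factor of $E_i^mM$. If $M$ occurs in $S(\mu,\lambda)$, then $M'$ occurs in some $S(\mu,\lambda')$, where $\lambda'$ is obtained from $\lambda$ by removing $m$ nodes of residue $i$. So $\Sigma(M')\supseteq\Sigma(M)$. The second statement is the mirror image, in which $i$-nodes are added to $\mu$.

**(ii)** *We have $(a,a'-2m)\in\Omega$ for $0\le m\le a'$, and $(a+2m,a')\in\Omega$ for $0\le m\le-a$.*

Say $M$ is a $C_{l',n'}$-module. If $0\le m\le a'$, then $X_M\mid E_i^mF_i^mX_M$ by (2). The bimodule $F_i^mX_M$ is a summand of $\mathbb FS_{n'+m}$. By Krull–Schmidt, it has an indecomposable summand $X_{M'}$ with $X_M\mid E_i^mX_{M'}$.

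These are summands of permutation modules, so the last relation holds for their lifts. By (4), $\Sigma(M')\supseteq\Sigma(M)$. For the second statement, apply $i$-restriction to the right action on $X_M$ and use the other half of (2).

**(iii)** *We have $\varepsilon_i(M)+\varepsilon_i^*(M)\ge a-a'$.* This is (H2).

By (ii), $(a,a')\in\Omega$ implies $(|a|,-|a'|)\in\Omega$. So we can choose $(u,-v)\in\Omega$ with $u\ge|c|$, $v\ge|c'|$ and $u+v$ maximal. Maximality gives
$$(u,a')\in\Omega\implies a'\le v,\qquad(a,-v)\in\Omega\implies a\ge-u.\tag{11}$$

By (i) and (11), a witness for $(u,-v)$ has $\varepsilon_i\le v$ and $\varepsilon_i^*\le u$. By (iii), both are equalities. So by (i), $\Omega$ contains $(u,a')$ for all $|a'|\le v$, and $(a,-v)$ for all $|a|\le u$.

A witness for $(u,a')$ has $\varepsilon_i\le(v-a')/2$, by (i) and (11). Hence it has $\varepsilon_i^*\ge u-(v+a')/2$, by (iii). So (i) gives $(a,a')\in\Omega$ whenever $a\le u$ and $a-a'\ge v-u$.

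Similarly, a witness for $(a,-v)$ has $\varepsilon_i^*\le(a+u)/2$, and hence $\varepsilon_i\ge v+(a-u)/2$. So $(a,a')\in\Omega$ whenever $a'\ge-v$ and $a-a'\ge u-v$.

These two ranges cover the stated set. ∎

**Corollary 5.3.** *Let $\theta,\eta\in\mathcal S(b,B)$ have $d_i=(c,c')$ with $c\ge c'$. Suppose they are $i$-equivalent to linked pairs $\theta',\eta'$ with $d_i=(a,a')$, where $|a|\ge|c|$ and $|a'|\ge|c'|$. Then $\theta\sim\eta$.*

*Proof.* Choose a chain $\theta'=\theta_0,\dots,\theta_s=\eta'$ in which $S(\theta_{j-1})$ and $S(\theta_j)$ share a composition factor $L_j$. By Proposition 5.2, $(c,c')\in\Omega(L_j)$.

A witness $M_j$ therefore occurs in skew Specht modules labelled by pairs in $\mathcal S(b,B)$ that are $i$-equivalent to $\theta_{j-1}$ and to $\theta_j$. Lemma 5.1 joins these links into a chain from $\theta$ to $\eta$. ∎

**Proof of Theorem C(2).** Pairs joined by an edge are linked, by Corollary 5.3.

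Conversely, suppose $S(\theta)$ and $S(\eta)$ share a composition factor $L$. Take $u,v$ as in Proposition 5.2. One of $(u,v)$ and $(-u,-v)$ is a pair $(a,a')$ with $a-a'=-|u-v|\le0$, and this pair lies in $\Omega(L)$.

A witness for it occurs in both $S(\theta')$ and $S(\eta')$, for some $\theta'$ and $\eta'$ that are $i$-equivalent to $\theta$ and $\eta$. So $\theta$ and $\eta$ are joined by an edge. ∎

**Proof of Theorem C(1).** Let $b$ and $B$ have core $\rho$ and weights $w\le w'$. Then $d_i(b)=d_i(B)$ for every $i$.

By Proposition 5.2, each pair in $\mathcal S(b,B)$ is $i$-equivalent to one in $\mathcal S(s_ib,s_iB)$, and conversely. By Corollary 5.3, one of these sets is a single linkage class if and only if the other is. So the assertion depends only on $(w,w')$, and we may choose $\rho$ freely.

If $w=0$, take $\rho=\varnothing$. Then $C(b,B)$ is the block $B$ itself.

For general $w$, put $N=pw'$. Choose $\rho$ so that the last beads $q_1<\dots<q_p$ on its runners are very far apart compared with $pN$. We claim that the only core $\nu\supseteq\rho$ with $|\nu/\rho|\le N$ is $\rho$.

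The last beads of such a $\nu$ are $q_s+pm_s$, where $|m_s|\le N$ and $\sum_sm_s=0$. Let $t$ lie between $q_s$ and $q_{s+1}$, at distance more than $p(N+1)$ from both. Then $\nu/\rho$ has exactly $m_{s+1}+\dots+m_p$ nodes on diagonal $t$. There are more than $N$ such $t$, so all these sums vanish. This proves the claim.

Now let $L_k(\sigma,\tau)$ be a simple $C(b,B)$-module. By Theorem A there is a core $\nu$ with $\sigma\preceq\nu\preceq\tau$. The ordinary character of $P^\sigma$ contains that of $S^\sigma$, so $\rho\subseteq\sigma\subseteq\nu$. Also $|\nu|\le|\rho|+N$. By the claim, $\sigma=\rho$ and $k=w$.

So every simple $C(b,B)$-module factors through $\mathrm{br}^w$, whose kernel on $C(b,B)$ is therefore nilpotent. Its image is a single block, by the case $w=0$. Hence $C(b,B)$ is a single block. ∎

## 6. Proof of Theorem D

### 6.1. Characteristic $p\ge5$

In this subsection we allow bead sets to be translated, and we shift the numbering of diagonals with them.

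Choose $q_1<\dots<q_p$ with $q_s\equiv s\pmod p$ and $q_{s+1}-q_s>(w+2)p$. Let $\rho$ be the core with these last beads. Form $\kappa$ by making the bead moves
$$q_1\to q_2+p,\qquad q_{p-1}\to q_p+p.$$
These involve four distinct runners, and $\kappa$ is again a core. The diagram $\kappa/\rho$ consists of two separate ribbons, on the diagonals
$$I_1=(q_1,q_2+p],\qquad I_2=(q_{p-1},q_p+p].$$

Nodes on consecutive diagonals $t,t+1$ of either ribbon lie in one column exactly when $t$ is a bead of $\rho$. In the first ribbon this means $t\not\equiv1\pmod p$, and in the second it means $t\equiv0\pmod p$. So both ribbons are periodic with period $p$.

Let $B$ be the defect zero block of $\kappa$, and let $b$ have core $\rho$ and weight $w$. A partition $\mu\in b$ is obtained from $\rho$ by $w$ bead moves $x\to x+p$. It lies inside $\kappa$ exactly when the intervals $(x,x+p]$ are disjoint and contained in $I_1\cup I_2$.

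The union of the intervals coming from runner $s$, if nonempty, is an interval containing $(q_s,q_s+p]$. So only the runners $1,2,p-1,p$ can be used, and they cover end segments of $I_1$ and $I_2$.

Thus $\kappa/\mu$ is obtained by trimming multiples of $p$ nodes from the ends of the ribbons: $jp$ nodes in all from the first and $(w-j)p$ from the second. Every $j\in\{0,\dots,w\}$ occurs. By periodicity, the formal character $\chi_j$ of $S(\mu,\kappa)$ depends only on $j$.

*Each $\chi_j$ is irreducible.* Repeat the construction of $\rho$ and $\kappa$ with $q_1+jp$ and $q_p-(w-j)p$ in place of $q_1$ and $q_p$. This gives two cores whose skew diagram has character $\chi_j$, up to adding a constant to all residues. Such a shift is induced by an automorphism of $H_r$. For two blocks of defect zero, the centralizer algebra is the full matrix algebra on the skew Specht module. So that module is simple.

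*The $\chi_j$ are distinct.* Let $i$ be the residue carried by the diagonals $t\equiv2\pmod p$. Every $i$-node of the first ribbon is removable from $\kappa$, and no $i$-node of the second is. So $\varepsilon_i(\chi_j)=\varepsilon_i(\chi_0)-j$.

All skew Specht modules of $C(b,B)$ are therefore simple, and they fall into $w+1$ isomorphism classes. Hence $C(b,B)$ has exactly $w+1$ blocks. ∎

### 6.2. Characteristic $2$

We use induction on $n-l$. By Theorem C(1), we may assume that $b$ and $B$ have different cores. Then, for a suitable $i$,
$$\operatorname{cont}(B)-\operatorname{cont}(b)=k\delta+m\alpha_i,\qquad k\ge0,\quad m\ge1.$$
Put $c=d_i(b)$ and $c'=d_i(B)=c-2m$.

Let $Y(a,a')$ be the set of pairs in $\mathcal S(b,B)$ that are $i$-equivalent to a pair with $d_i=(a,a')$. By induction and Corollary 5.3, $Y(a,a')$ lies in one linkage class whenever
$$|a|\ge|c|,\qquad|a'|\ge|c'|,\qquad a-a'<c-c'.$$

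Suppose $c>0>c'$. Proposition 5.2 shows that $\mathcal S(b,B)$ equals $Y(c,-c')$ if $c\ge-c'$, and equals $Y(-c,c')$ otherwise. So we are done in this case.

In the remaining cases put
$$Y_1=\begin{cases}Y(c,c'+2)&\text{if }c'\ge0,\\Y(c-2,c')&\text{if }c\le0,\end{cases}\qquad Y_2=Y(-c,-c').$$
Then $\mathcal S(b,B)=Y_1\cup Y_2$. To see this when $c'\ge0$, apply Proposition 5.2 to a composition factor of $S(\theta)$. It gives $\theta\in Y_1$ if $v>c'$, and $\theta\in Y_2$ if $v=c'$. When $c\le0$, compare $u$ with $-c$ in the same way.

It therefore suffices to show that $Y_1$ and $Y_2$ meet if both are nonempty. Counting $i$-nodes shows that $Y_2\ne\varnothing$ forces $k\ge m$. Also, if $\lambda/\mu$ has no isolated node, then $s_i\mu\subseteq s_i\lambda$ by (10), so $(\mu,\lambda)\in Y_2$.

**Case $c'\ge0$.** The core of $b$ is $(c-1,\dots,1)$, and $c\ge2m$. Obtain $\mu\in b$ by lengthening its first row. Obtain $\lambda\in B$ by adding $3+2(k-m)$ nodes to the first row of $\mu$ and three nodes to each of rows $2,\dots,m$.

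Then $\lambda/\mu$ has no isolated node, and its first row ends in a removable $i$-node of $\lambda$. So $(\mu,\lambda)\in Y_1\cap Y_2$.

**Case $c\le0$.** The core of $B$ is $\kappa=(-c',\dots,1)$, and $-c'\ge2m$. Obtain $\lambda\in B$ by lengthening its first row. Then $\lambda$ has no addable $i$-node.

Since $Y_1\ne\varnothing$, there is a block $b^+$ of content $\operatorname{cont}(b)+\alpha_i$. We cannot have both $\lambda=\kappa$ and $m=1$, since $b^+$ would then have content $\operatorname{cont}(\kappa)-k\delta$ with $k\ge1$.

We may therefore remove $3,2,1,2,1,\dots,2,1$ nodes from the first $2m-1$ rows of $\lambda$ and obtain a partition $\mu$. The diagram $\lambda/\mu$ has content $m\delta+m\alpha_i$ and no isolated node. The first row of $\mu$ has an addable $i$-node.

We now remove $k-m$ dominoes from $\mu$, one at a time, keeping an addable $i$-node. Before each step, let $A$ be such a node, corresponding to a bead at $x$ and a gap at $x+1$. Comparing contents with $b$ and $b^+$ shows that both $\mu$ and $\mu\cup A$ have positive weight.

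If $\mu$ has a second addable $i$-node, remove any domino, since this destroys at most one addable $i$-node. Otherwise choose a possible bead move $y\to y-2$ in $\mu\cup A$.

- If the move involves neither $x$ nor $x+1$, make the same move in $\mu$.
- If $y=x+1$, then $x-1$ is a gap. By uniqueness of $A$, so is $x-2$. Move $x\to x-2$ in $\mu$.
- If $y=x+2$, then $x+3$ is a bead, by uniqueness of $A$. Move $x+3\to x+1$ in $\mu$.

In every case an addable $i$-node remains.

At the end, $(\mu,\lambda)\in\mathcal S(b,B)$ and $\lambda/\mu$ has no isolated node. The addable $i$-node of $\mu$ lies in $\lambda$, because $\lambda$ has no addable $i$-node. Hence $(\mu,\lambda)\in Y_1\cap Y_2$. ∎
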